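# A short proof of the Ooms–Van den Bergh degree inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ooms and Van den Bergh proved that if the Poisson semi-center of a finite-dimensional Lie algebra $\mathfrak g$ is freely generated by homogeneous elements, then their degrees sum to at most $\frac12(\dim\mathfrak g+i(\mathfrak g))$. We give a direct proof for arbitrary $\mathfrak g$, algebraic or not. It compares the Jacobian of the generators with the top power of a Poisson bivector, multiplied by suitable linear vector fields. No reduction to Lie algebras without proper semi-invariants is needed. The proof also identifies the difference between the two sides of the inequality.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero, and let $\mathfrak g$ be a finite-dimensional Lie algebra over $k$. A nonzero $f\in S\mathfrak g$ is a *semi-invariant of weight* $\chi\in\mathfrak g^*$ if $\operatorname{ad}(v)f=\chi(v)f$ for all $v\in\mathfrak g$. It is *proper* if $\chi\ne0$. The semi-invariants span a subalgebra $R\subset S\mathfrak g$, the *Poisson semi-center*.

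For a basis $(v_i)$ of $\mathfrak g$, let $B_{\mathfrak g}=([v_i,v_j])$, regarded as a matrix over the fraction field of $S\mathfrak g$. The index $i(\mathfrak g)$ is the corank of $B_{\mathfrak g}$. Put
$$c(\mathfrak g)=\tfrac12\bigl(\dim\mathfrak g+i(\mathfrak g)\bigr)=\dim\mathfrak g-\tfrac12\operatorname{rk}B_{\mathfrak g}.$$

**Theorem** (Ooms–Van den Bergh [OV, Theorem 1.1]). *If $R$ is freely generated by homogeneous elements $f_1,\dots,f_r$, then*
$$\sum_{i=1}^r\deg f_i\le c(\mathfrak g).$$

### Previous work

The proof in [OV] has four parts.

1. It constructs another Lie algebra with the same semi-center, the same value of $c$, and no proper semi-invariants. The construction is an induction on the dimension and the nilradical, and rests on three comparison results for semi-centers [OV, §3].
2. It proves that, without proper semi-invariants, the invariants have transcendence degree $i(\mathfrak g)$, even when $\mathfrak g$ is not algebraic [OV, §4].
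3. Following Knop [K], it shows that the quotient map is smooth in codimension one [OV, Proposition 5.1].
4. It computes the determinant of a complex of vector bundles [OV, §5].

As noted in [OV], part 4 can be replaced by Panyushev's argument [P, Remark 1.6.3]. That argument compares $df_1\wedge\dots\wedge df_r$ with the top power of the Poisson bivector, an idea going back to Odesskii–Rubtsov [OR] and Panyushev–Premet–Yakimova [PPY]; see also [Y, §2]. Parts 1–3 followed by this comparison form the simplest previous proof of the full theorem that I know.

The comparison requires exactly $i(\mathfrak g)$ independent *invariants*, which is why parts 1 and 2 are needed. The later sum rule of Joseph and Shafrir ([JS, Theorem 2.2], as stated in [O, Theorem 18]) has the same requirement. For almost algebraic $\mathfrak g$, part 1 can be done by passing to the intersection of the kernels of the weights. This fails in general [OV, Example 3.2].

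### What is new

We eliminate parts 1 and 2. If there are too few generators for the usual comparison, we multiply the top power of the Poisson bivector by one *linear* vector field for each missing generator. Each such field raises the degree by one. But $df_1\wedge\dots\wedge df_r$ has degree $\sum\deg f_i-r$, so each missing generator compensates for exactly one field. We therefore never have to determine $r$ or construct a new Lie bracket.

The proof consists of three short lemmas and this degree count. The statements of the lemmas are essentially known, and we prove all three.

- Lemma 1 is a basic property of the canonical truncation; see [DNO] and [O, Theorem 4].
- Lemma 2 is standard invariant theory.
- Lemma 3 is the case of part 3 that we need. It also follows from the Jacobian condition of Jędrzejewicz and Zieliński [JZ].

Bounding degrees of invariants by means of linear vector fields is in the spirit of the work of Knop and Littelmann on semisimple groups [K, KL].

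Section 4 records a by-product: an exact formula for $\sum\deg f_i$ under the hypotheses of the Theorem. A formula in this generality was asked for in [OV, §1].

## 2. Standard facts

For a vector space $V$, we extend each element of $\mathfrak{gl}(V)$ to a derivation of $SV$ and of its fraction field. These derivations are the *linear vector fields* $\sum\ell_j\,\partial/\partial x_j$, where $(x_j)$ is a basis of $V$ and $\ell_j\in V$. We use the following classical facts in characteristic zero.

**(A) Algebraic groups** [B]. For a Lie subalgebra $\mathfrak a\subset\mathfrak{gl}(V)$ there is a smallest closed subgroup of $GL(V)$ whose Lie algebra contains $\mathfrak a$, its *algebraic hull*. It is connected and stabilizes the same lines in $SV$ as $\mathfrak a$. Every unipotent element $\ne1$ of a linear algebraic group lies in a closed subgroup isomorphic to $\mathbb G_a$. A subgroup generated by closed connected subgroups is closed and connected. A connected group consisting of semisimple elements is a torus.

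**(B) Rosenlicht's dimension formula** [R]. Let $N\subset GL(V)$ be closed and connected, and let $L=\operatorname{Frac}SV$. Then the $L$-span of $\operatorname{Lie}N$ in $\operatorname{Der}_kL$ has dimension $\operatorname{trdeg}(L/L^N)$. A short proof is recalled in the appendix.

**(C) The Jacobian criterion.** Algebraically independent elements of a field $F\supset k$ have linearly independent differentials in $\Omega_{F/k}$.

Let $p\in SV$ be irreducible and take $F=\operatorname{Frac}(SV/(p))$. Then $\Omega_{F/k}=(\bigoplus_j F\,dx_j)/F\,dp$, and $dp\not\equiv0\pmod p$. So if $g_1,\dots,g_l\in SV$ are algebraically independent modulo $p$, then
$$dp\wedge dg_1\wedge\dots\wedge dg_l\not\equiv0\pmod p.$$

## 3. Proof of the Theorem

Let $\mathfrak h\subset\mathfrak g$ be the intersection of the kernels of the weights of all semi-invariants. It contains $[\mathfrak g,\mathfrak g]$, so it is an ideal. By definition, $\operatorname{ad}\mathfrak h$ annihilates $R$.

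**Lemma 1.** *We have $R\subset S\mathfrak h$ and $c(\mathfrak h)\le c(\mathfrak g)$.*

*Proof.* For $\psi\in\mathfrak g^*$, let $\partial_\psi$ be the derivation of $S\mathfrak g$ extending $\psi$. Let $f,g$ be semi-invariants of weights $\chi,\psi$. Their Poisson bracket is
$$\{f,g\}=g\,\partial_\psi f=-f\,\partial_\chi g.$$
The case $f=g$ gives $\partial_\psi g=0$. Hence $\partial_\psi$ annihilates $\lambda=-\partial_\chi g/g$. Since $\partial_\psi f=\lambda f$, we get $\partial_\psi^jf=\lambda^jf$ for all $j$, and taking $j>\deg f$ gives $\lambda=0$. Thus $\partial_\psi f=0$ for every weight $\psi$. The weights span the annihilator of $\mathfrak h$, so $f\in S\mathfrak h$.

In a suitable basis, $B_{\mathfrak h}$ is obtained from $B_{\mathfrak g}$ by deleting $e=\dim\mathfrak g/\mathfrak h$ rows and $e$ columns. This lowers the rank by at most $2e$, so $c(\mathfrak h)\le c(\mathfrak g)$. ∎

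From now on write
$$S=S\mathfrak h=k[x_1,\dots,x_n],\qquad L=\operatorname{Frac}S,\qquad \omega=df_1\wedge\dots\wedge df_r,$$
where $x_1,\dots,x_n$ is a basis of $\mathfrak h$. Let
$$T=\{\xi\in\operatorname{Der}_kL:\ \xi f_1=\dots=\xi f_r=0\}.$$
By (C), $\omega\ne0$ and $\dim_LT=n-r$.

**Lemma 2.**

(a) *Every divisor in $S$ of a nonzero element of $R$ lies in $R$.*

(b) *The space $T$ is spanned over $L$ by linear vector fields.*

*Proof.* Let $G\subset GL(\mathfrak h)$ be the algebraic hull of $\operatorname{ad}\mathfrak g|_{\mathfrak h}$. By (A) and Lemma 1, $R$ is the span of the $G$-eigenvectors in $S$.

Let $N$ be the normal subgroup of $G$ generated by its unipotent elements. It is generated by copies of $\mathbb G_a$, so it is closed, connected, and has no nontrivial characters. Hence $R\subset S^N$. By the Jordan decomposition, $G/N$ consists of semisimple elements, so it is a torus. Therefore $S^N$ is spanned by $G$-eigenvectors, and $R=S^N$.

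Now factor any nonzero element of $L^N$ as $u\prod_jp_j^{e_j}$, with $u\in k^*$, nonzero integers $e_j$, and pairwise nonproportional irreducibles $p_j\in S$. The group $N$ permutes the lines $kp_j$. Being connected, it preserves each line, and having no nontrivial characters, it fixes each $p_j$. Thus all $p_j$ lie in $R$. This proves (a) and shows that $L^N=\operatorname{Frac}R$.

By (B), $\operatorname{Lie}N$ spans an $L$-space of dimension $n-r$. This space lies in $T$, so it equals $T$. ∎

**Lemma 3.** *The coefficients of $\omega$ have no nonconstant common factor in $S$.*

*Proof.* Let $p\in S$ be irreducible. If $pS\cap R=0$, then $f_1,\dots,f_r$ are algebraically independent modulo $p$, and (C) gives $dp\wedge\omega\not\equiv0\pmod p$.

Otherwise Lemma 2(a) gives $p\in R$ and $pS\cap R=pR$. Write $p=P(f_1,\dots,f_r)$, and renumber so that $P$ involves its first variable $t_1$. Then $pR\cap k[f_2,\dots,f_r]=0$, so $f_2,\dots,f_r$ are algebraically independent modulo $p$. By (C),
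$$\frac{\partial P}{\partial t_1}(f_1,\dots,f_r)\,\omega=dp\wedge df_2\wedge\dots\wedge df_r\not\equiv0\pmod p.$$
In both cases $p$ does not divide $\omega$. ∎

**The degree count.** Let $2m=\operatorname{rk}B_{\mathfrak h}$, so that $c(\mathfrak h)=n-m$. The Poisson bivector of $\mathfrak h$ is
$$\pi=\sum_{i<j}[x_i,x_j]\,\frac{\partial}{\partial x_i}\wedge\frac{\partial}{\partial x_j}.$$
Its image is the $2m$-dimensional $L$-space $W$ spanned by the vector fields $\operatorname{ad}x_i$. By the normal form of a bivector, the exterior power $\pi^m$ spans $\bigwedge^{2m}W$.

Since $\operatorname{ad}\mathfrak h$ annihilates $R$, we have $W\subset T$. By Lemma 2(b), there are linear vector fields $\xi_1,\dots,\xi_s\in T$ whose classes form a basis of $T/W$. Here $s=n-r-2m$. With empty exterior products understood as $1$, put
$$\Theta=\pi^m\wedge\xi_1\wedge\dots\wedge\xi_s.$$
Then $\Theta$ spans $\bigwedge^{n-r}T$, and its coefficients are homogeneous polynomials of degree $m+s$.

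Contracting a volume form with a generator of $\bigwedge^{n-r}T$ gives a generator of $\bigwedge^rT^\perp$, as one sees in a basis adapted to $T$. The annihilator $T^\perp$ has basis $df_1,\dots,df_r$. Hence
$$\iota_\Theta(dx_1\wedge\dots\wedge dx_n)=q\,\omega\qquad\text{for some nonzero }q\in L. \tag{1}$$
Up to sign, the coefficients on the left are those of $\Theta$. In particular they are polynomials, so the denominator of $q$, in lowest terms, divides every coefficient of $\omega$. By Lemma 3, $q\in S$.

Comparing degrees in (1) gives $m+s=\deg q+\sum_i(\deg f_i-1)$. Since $r+m+s=n-m=c(\mathfrak h)$, we obtain
$$\sum_{i=1}^r\deg f_i=c(\mathfrak h)-\deg q. \tag{2}$$
By Lemma 1, the right side is at most $c(\mathfrak g)$. This proves the Theorem. ∎

## 4. Complement: the exact defect

This section is not needed for the Theorem.

The polyvector $\Theta$ can be described without the generators $f_i$. Take $\xi_1,\dots,\xi_s$ to be any maximal family in $\operatorname{Lie}N$ for which $\pi^m\wedge\xi_1\wedge\dots\wedge\xi_s\neq0$.

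**Corollary.** *Under the hypotheses of the Theorem, let $q$ be the greatest common divisor of the coefficients of $\Theta$. Then*
$$\sum_{i=1}^r\deg f_i=c(\mathfrak g)-\deg q.$$

*Proof.* By Lemma 3, this $q$ agrees up to a scalar with the one in (1). By (2) and Lemma 1, it remains to prove $c(\mathfrak g)\le c(\mathfrak h)$. This is known [O, Theorem 4], and can be seen as follows.

Let $K=\operatorname{Frac}S\mathfrak g$. The bracket defines a $K$-valued skew form $\beta$ on $K\otimes\mathfrak g$, whose maximal isotropic subspaces all have dimension $c(\mathfrak g)$. Let $E\subset K\otimes\mathfrak g$ be spanned by the differentials of the semi-invariants. If $f$ has weight $\chi$, then $\beta(v,df)=\chi(v)f$. Hence $E^\perp=K\otimes\mathfrak h$, and this contains $E$ by Lemma 1. So $E$ is isotropic, and a maximal isotropic subspace containing $E$ lies in $K\otimes\mathfrak h$. Its dimension is therefore at most $c(\mathfrak h)$. ∎

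For comparison, suppose that there are no proper semi-invariants. Then $\mathfrak h=\mathfrak g$, and $r=i(\mathfrak g)$ by [OV, Proposition 4.1], so $s=0$. Now $q$ is the greatest common divisor of the principal Pfaffians of $B_{\mathfrak g}$ of order $2m$, and the Corollary becomes the sum rule [OV, Proposition 1.4].

**Example.** The extra vector fields do occur. Take the Lie algebra of [OV, Example 3.2], with basis $v_1,v_2,v_3$ and nonzero brackets
$$[v_1,v_2]=v_2+v_3,\qquad [v_1,v_3]=v_3.$$
Here $c(\mathfrak g)=2$, and $\mathfrak h=kv_2+kv_3$ is abelian, so $m=0$. The group $N\cong\mathbb G_a$ has Lie algebra spanned by $v_3\,\partial/\partial v_2$. Thus $R=k[v_3]$, which is smaller than the ring of invariants of $\mathfrak h$. We get $s=1$, $\Theta=v_3\,\partial/\partial v_2$ and $q=v_3$. The Corollary reads $1=2-1$.

## Appendix: proof of (B)

For completeness we recall a proof of this classical fact, using Artin's minimal-relation argument. Let $e=\operatorname{trdeg}(L/L^N)$. Since $\operatorname{Lie}N$ annihilates $L^N$, its $L$-span has dimension at most $e$.

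For the converse, number a basis of $V$ so that $x_1,\dots,x_e$ are algebraically independent over $L^N$. Define $y_i\in L\otimes_kk[N]$ by $y_i(g)=g(x_i)$. We claim that $y_1,\dots,y_e$ are algebraically independent over $L$.

If not, choose a relation
$$\sum_\alpha a_\alpha\,g(x_1^{\alpha_1}\cdots x_e^{\alpha_e})=0\quad\text{for all }g\in N,\qquad a_\alpha\in L,$$
with as few terms as possible and with one coefficient equal to $1$. Apply $h\in N$, replace $g$ by $h^{-1}g$, and subtract the original relation. By minimality, $h(a_\alpha)=a_\alpha$ for all $\alpha$ and $h$. Setting $g=1$ now contradicts the choice of $x_1,\dots,x_e$.

By the Jacobian criterion over $L$, the differentials of $y_1,\dots,y_e$ along $N$ are $L$-linearly independent at some $g\in N(k)$. Let $(\eta_j)$ be a basis of $\operatorname{Lie}N$. The value of $dy_i$ on the tangent vector $g\eta_j$ is $g(\eta_jx_i)$. Since $g$ is a field automorphism of $L$, the matrix $(\eta_jx_i)_{i\le e,\,j}$ has rank $e$. ∎
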